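# Perfect sampling of linear extensions with splitting schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that draws an exactly uniform linear extension of any partial order on $n$ elements in expected time $O(n^{5/2}\log^6 n)$. The best previous bound, due to Huber (2006), was $O(n^3\log n)$. If the order is generated by $m$ relations, the expected time is also $O(n(n+m)\log^5 n)$, which is nearly quadratic for sparse orders. The algorithm is built from a splitting scheme for a piecewise deterministic Markov process on the order polytope, which we show to be uniformly ergodic under arbitrary box constraints. The error due to the finite length of the run is removed by a second splitting, which writes the target as a mixture of a cheap kernel and an expensive kernel of polynomially small weight. No coupling of the chain is needed.

## 1 Introduction

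A linear extension of a partial order $\prec$ on $\{1,\dots,n\}$ is a total order that contains $\prec$. Linear extensions arise in sorting, scheduling and ranking. Counting them is #P-complete (Brightwell and Winkler, 1991), and drawing one at random has been a test case for Markov chain Monte Carlo since Dyer et al. (1991) and Karzanov and Khachiyan (1991). Throughout, $n\ge2$ and $\prec$ is given as the transitive closure of a directed acyclic graph with $m$ arcs, labelled so that $a<b$ for every arc $(a,b)$.

Sorting the coordinates of a uniform point of the order polytope $\{x\in(0,1)^n: x_a<x_b \text{ for every arc }(a,b)\}$ gives a uniform linear extension (Stanley, 1986). This polytope can be explored by a piecewise deterministic Markov process (PDMP) in which a single active coordinate $a$ moves, in direction $\sigma=\pm1$. Its generator is $\mathcal L=\mathcal L_D+\mathcal L_R$, where
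$$
\mathcal L_Df(x,a,\sigma)=\sigma\,\partial_af(x,a,\sigma),\qquad 
\mathcal L_Rf(x,a,\sigma)=\frac1{2n}\sum_{b,\sigma'}f(x,b,\sigma')-f(x,a,\sigma),
$$
together with a rule at the boundary described in Section 1.1.

We are concerned with *perfect* sampling, in which the output must be exactly uniform. Approximate sampling has recently become possible in nearly quadratic time (Wang, 2026). For perfect sampling, to our knowledge, the $O(n^3\log n)$ bound of Huber (2006) has not been improved. We show that perfect sampling is possible in subcubic time for every partial order.

We describe our chain in the language of the splitting schemes of Bertazzi, Dobson and Monmarché (2025). They break the generator of a PDMP into pieces that can be simulated exactly, and keep boundary events inside the drift piece. They also separate cheap forces from expensive ones, so that the latter are evaluated only rarely. Our construction has two steps, the second of which loosely resembles this separation. First, splitting $\mathcal L$ gives a chain on a finite set that preserves the target $\pi$ exactly. From this chain we build a cheap kernel $Q$. Second, we split the kernel $\Pi$ whose rows all equal $\pi$, as
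$$
\Pi=\kappa Q+(1-\kappa)S,\qquad \kappa\ge 3/4, \tag{1}
$$
where $S$ is an expensive Markov kernel. With $\theta=(1-\kappa)/\kappa\le1/3$, it follows that for every odd $k$
$$
\Pi=\frac{1}{1+\theta^k}\,Q^k+\frac{\theta^k}{1+\theta^k}\,S^k. \tag{2}
$$
If $S$ can be simulated in polynomial time, then $k=O(\log n)$ makes its expected cost negligible. The difficulty is to find a $Q$ that is cheap and whose transition probabilities are accessible enough for $S$ to be simulated.

Running times refer to a random access machine with fair random bits. Operations on $O(\log n)$-bit integers have unit cost, and longer operands are charged polynomially in their length.

### Main contributions of the paper

- We obtain a perfect sampler with expected time $O(n^{5/2}\log^6n)$ for every partial order, and $O(n(n+m)\log^5n)$ in terms of the number of arcs (Theorem 8).
- We give a general way to make a Markov chain sampler exact, at the price of logarithmically many passes through a tree of conditional distributions (Theorem 6).
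- We prove that our splitting scheme reaches relative error $\varepsilon$ in $O(n\log n\log(n/\varepsilon))$ steps, uniformly over partial orders and box constraints (Theorem 1).

### Organisation of the paper

The rest of this introduction presents the algorithms. Section 2 treats the ergodicity of the splitting scheme, Section 3 the exactness of the adjusted algorithm, and Section 4 the running time. Proofs are in the appendices.

### Comparison to related works

*Comparison to coupling based approaches.* Huber (2006) applies a non-Markovian version of coupling from the past (Propp and Wilson, 1996) to the chain of adjacent transpositions. That chain needs order $n^3\log n$ steps for some partial orders (Wilson, 2004), so a better analysis of it cannot help. Faster perfect samplers are known for special classes, such as orders of height two and bounded degree (Huber, 2014).

*Comparison to approximate samplers.* Bubley and Dyer (1999) obtained approximate samples in $O(n^3\log n)$ steps. Ayyer et al. (2014, 2017) introduced chains based on Schützenberger's promotion, whose moves cost $O(n)$. The latter paper conjectured that one of them mixes in $O(n\log n)$ moves, and Wang (2026) proved this. Our scheme is a close relative of these chains, and we claim no novelty for fast mixing in the absence of box constraints. We need a pointwise bound that holds in every box, and we prove it directly.

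*Comparison to general reductions.* Jerrum et al. (1986) and Göbel et al. (2024) turn approximate algorithms into exact ones, the latter by correcting a rapidly mixing chain with a rare brute-force computation. This requires an exponentially small error, which brings the cost of the chains above back to at least cubic order. We use it only as a subroutine (Lemma 7). Lee et al. (2014) use Bernoulli factories to simulate the residual kernel of a *minorisation* at an atom. Equation (1) is instead a *majorisation* of $Q$ by $\Pi$, and this is what allows the expensive kernel to be skipped on most runs.

### 1.1 Main example: the event-chain process

Let $N=2^r$ be the least power of two with $N\ge n^4$. The intervals $(i-1,i)$, $1\le i\le N$, are called *cells*. A *box* is a set $B=\prod_a(l_a,u_a)$ with integer *walls* $0\le l_a<u_a\le N$. We put
$$
\mathcal O_B=\{x\in B:\ x_a<x_b\text{ for every arc }(a,b)\},
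$$
and consider only boxes for which this set is non-empty.

A point is *generic* if its coordinates are distinct and are not integers. Its *pattern* consists of the order of its coordinates and the cell of each. Let $\Omega_B$ be the set of patterns in $\mathcal O_B$, and $\pi_B$ the law of the pattern of a uniform point of $\mathcal O_B$. For $B=(0,N)^n$ we write $\Omega$ and $\pi$. Then $\pi_B=\pi(\cdot\mid\Omega_B)$.

Under $\pi$ the order of the coordinates is a uniform linear extension, so it is enough to sample from $\pi$. A pattern has a *tie* if two coordinates share a cell. The unlabelled coordinates of a uniform point are distributed as $n$ independent uniform points of $(0,N)$, so
$$
\pi(\text{tie})\le n^2/N\le n^{-2}. \tag{3}
$$

The boundary rule is that of event-chain Monte Carlo (Bernard et al., 2009). Take a generic $x\in\mathcal O_B$ and an active label $a$, and let $Y$ be the set of the other $n-1$ coordinate values. Raise the active coordinate. When it reaches a value in $Y$ with label $b$, there are two cases.

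- If $(a,b)$ is an arc, then $a$ stops at this value and $b$ becomes active. We call this a *transfer*.
- Otherwise the active coordinate passes through.

The motion ends when the active coordinate reaches the upper wall of its current label, where the PDMP reverses its direction. The downward motion is defined in the same way, with arcs $(b,a)$ and lower walls. Each motion retraces the other.

Hence $(x,a)$ lies on a unique *track*
$$
\ell:\ h\mapsto(x(h),a(h)),\qquad h\in(L,U)\setminus Y,
$$
where $h$ is the value of the active coordinate and $L<U$ are integers. The set $Y$ is constant along the track.

We define the scheme **RD**. The part **R** redraws the active label. The part **D** follows the drift, boundary events included, for a time that is uniform over one period, which makes $h$ uniform on $(L,U)$. Only the pattern is stored.

> **Algorithm 1: Splitting scheme RD.** *Input:* a box $B$ and a pattern in $\Omega_B$.
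> 1. Draw the active label $a$ uniformly.
> 2. Follow its track in both directions to find $L$ and $U$.
> 3. Draw one of the $U-L$ cells in $(L,U)$ uniformly. If it contains $c$ values of $Y$, draw one of the $c+1$ slots that they define uniformly.
> 4. Move along the track to this slot, and return the resulting pattern.

We denote this kernel by $H_B$.

*Derivation of Algorithm 1.* Let $\hat\pi$ be the uniform law on $\mathcal O_B\times\{1,\dots,n\}$. The *type* of a track is the pattern and the active label just above $L$. It is determined by the pattern and active label at any point of the track, and it determines $L$, $U$ and the cells of $Y$. For a fixed type, $Y$ ranges over all sets with these cells. The map $(\text{type},Y,h)\mapsto(x,a)$ is a bijection that is piecewise a permutation of coordinates, so it preserves Lebesgue measure.

Therefore, under $\hat\pi$ and given the type, $h$ is uniform on $(L,U)$, and $Y$ is an independent family of uniform points in the prescribed cells. Steps 3 and 4 thus draw the pattern from its conditional law given the type, that is
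$$
H_Bf=\mathbb E_{\hat\pi}\big[\,\mathbb E_{\hat\pi}[f\mid\text{type}]\ \big|\ \text{pattern}\big]. \tag{4}
$$
In particular $H_B$ is reversible for $\pi_B$ and positive semidefinite. The splitting introduces no bias in the invariant measure.

### 1.2 Algorithms with pinning

Let $\pi$ be a positive probability on a finite set $\Omega$. A *partition tree* of depth $J\ge1$ is a rooted tree with all leaves at depth $J$, whose nodes $v$ carry non-empty sets $\Omega_v$. The root carries $\Omega$, and the sets of the children of $v$ partition $\Omega_v$. We write $\pi_v=\pi(\cdot\mid\Omega_v)$. Each internal node also carries a Markov kernel $K_v$ on $\Omega_v$.

> **Algorithm 2: One pass.** *Input:* $z\in\Omega$.
> 1. Set $v$ to the root.
> 2. While $v$ is not a leaf, replace $z$ by a draw from $K_v(z,\cdot)$, and then replace $v$ by its child containing $z$.
> 3. Return a draw from $\pi_v$.

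This defines the kernel $Q$. A pass fixes its output a little at a time, and mixes again before each new piece is fixed. In our application each $\Omega_v$ is of the form $\Omega_B$, and the boxes shrink until every label is *pinned* to a single cell.

### 1.3 Adjusted algorithms

Set
$$
\eta=\frac1{8J},\qquad \kappa=(1-2\eta)^J\in[3/4,\,e^{-1/4}],\qquad \theta=\frac{1-\kappa}{\kappa}\le\frac13 .
$$

> **Algorithm 3: Adjusted sampler.** *Input:* $z\in\Omega$ and an odd integer $k$.
> 1. With probability $1/(1+\theta^k)$, apply $k$ passes to $z$ and return the result.
> 2. Otherwise, do the following $k$ times and return $z$. Draw $y\sim\pi$ with a slow exact sampler, and toss a coin with success probability $\kappa Q(z,y)/\pi(y)$. Repeat this until the coin fails, then set $z=y$.

The second branch is deliberately biased: its bias cancels that of the first. We never compute $Q(z,y)$. The coin is produced in Appendix B from runs of the kernels $K_v$.

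## 2 Ergodicity of the splitting scheme

### 2.1 Main result

**Theorem 1.** *There is a universal constant $C$ such that, for every partial order, every box $B$, every $\varepsilon\in(0,1)$ and every integer $t\ge Cn\log n\log(n/\varepsilon)$,*
$$
\max_{s,s'\in\Omega_B}\left|\frac{H_B^t(s,s')}{\pi_B(s')}-1\right|\le\varepsilon .
$$

*Proof.* See Appendix A.2. ∎

The error must be relative, because some children in our tree have a very small probability.

### 2.2 Proof strategy

For $f>0$ write $\operatorname{Ent}f=\mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef$. The main step is a contraction of entropy.

**Proposition 2.** *For every $f:\Omega_B\to(0,\infty)$ we have $\operatorname{Ent}(H_Bf)\le(1-1/n)\operatorname{Ent}f$ under $\pi_B$.*

*Proof.* See Appendix A.1. ∎

The proof uses the triangular map of Knothe (1957), which Ascolani et al. (2024) used in a similar way for the Gibbs sampler. The point here is that the active component of this map increases along a whole track, including across transfers.

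We pass from entropy to pointwise bounds with two known results.

**Theorem 3.** *Let $H$ be an irreducible transition matrix on a finite set, reversible for $\pi$. Let $\pi_*=\min\pi$ and $\mathcal E(f,g)=\mathbb E_\pi[f\,(g-Hg)]$, and suppose that all non-zero entries of $H$ are at least $p$.*

*(a) (Salez et al., 2023, Theorem 1.) If $\operatorname{Ent}f\le A\,\mathcal E(f,\log f)$ for all $f>0$, then $\operatorname{Ent}f\le A'\mathcal E(\sqrt f,\sqrt f)$ for all $f>0$, where $A'=C'A\log(e/p)$ and $C'$ is universal.*

*(b) (Diaconis and Saloff-Coste, 1996, Lemma 3.1 and Theorem 3.7.) If the latter inequality holds, $c>0$ and $t\ge A'(\log\log(e/\pi_*)+c)$, then $\|e^{t(H-I)}(s,\cdot)/\pi-1\|_{L^2(\pi)}\le e^{1-c}$ for every $s$.*

## 3 Exactness of the adjusted algorithm

In this section we work in the general setting of Section 1.2.

**Assumption 4.** *Each node has at most $\Delta$ children, and each $K_v$ preserves $\pi_v$. For every child $w$ of $v$ and every $z\in\Omega_v$,*
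$$
\left|\frac{K_v(z,\Omega_w)}{\pi_v(\Omega_w)}-1\right|\le\frac1{16J}.
$$

**Assumption 5.** *A pass takes expected time at most $T_0\ge1$ from every initial state. Given a node $v$ and a state $z\in\Omega_v$, each of the following takes expected time at most $T_1\ge1$: drawing from $\pi_v$ and, if $v$ is internal, drawing from $K_v(z,\cdot)$ and finding the child that contains $z$.*

**Theorem 6.** *Under Assumptions 4 and 5, for every $z$ and every odd $k$, the output of Algorithm 3 has law exactly $\pi$. The algorithm can be implemented in expected time*
$$
O(kT_0)+2^{-k}(2kJ\Delta T_1)^{O(1)} .
$$

*Proof.* See Appendix B.2. ∎

A suitable $k=O(\log(2J\Delta T_1))$ makes the second term $O(1)$. The slow sampler therefore affects the running time only through a logarithm, and the following crude one is enough.

**Lemma 7.** *Given a box $B$ and a pattern in $\Omega_B$, one can draw exactly from $\pi_B$ in expected time $O(n^3\log^2n)$.*

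*Proof.* See Appendix B.3. ∎

## 4 Scaling of the computational cost

### 4.1 Main result

**Theorem 8.** *There is an algorithm that, given a directed acyclic graph with $n$ vertices and $m$ arcs, returns an exactly uniform linear extension of its transitive closure in expected time*
$$
O\Big(\min\big\{n^{5/2}\log^6n,\ \ n(n+m)\log^5n\big\}\Big).
$$

*Proof.* See Appendix C.4. ∎

For sparse graphs this is nearly quadratic. For dense graphs it remains a factor of about $\sqrt n$ above the cost of approximate sampling, and we do not know whether that gap can be closed.

A step of Algorithm 1 costs $O(n)$, so pinning the labels one at a time would give a pass of cubic cost. We choose the tree so that steps become cheaper as the pass goes on. Its first part makes most arcs irrelevant, and its second part makes the tracks short.

### 4.2 Closing the arcs

An arc $(a,b)$ is *open* in a box if $u_a-l_b\ge2$. An arc that is not open can cause a transfer only in the top cell of $(l_a,u_a)$, which is cheap to inspect.

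The following procedure asks questions about a pattern, and its parameter is an integer $\Lambda\ge1$. It adapts the container algorithm of Kleitman and Winston (1982) to a sequence of dyadic thresholds.

> **Algorithm 4: Closing the arcs.** Start from $B=(0,N)^n$, with intervals $I_a^+=I_a^-=(0,N)$ for all $a$. Perform $r$ rounds of the following steps.
> 1. Unmark all labels. Call an arc $(a,b)$ *live* if $I_a^+=I_b^-$.
> 2. For $a=1,\dots,n$, let $h$ be the midpoint of $I_a^+$, and let $W_a$ be the set of unmarked $b$ such that $(a,b)$ is live.
>    - If $|W_a|\le\Lambda$, *retain* the arcs $(a,b)$ with $b\in W_a$.
>    - Otherwise ask whether $x_a<h$. If yes, set $u_a\leftarrow\min(u_a,h)$. If no, set $l_c\leftarrow\max(l_c,h)$ for all $c\in W_a\cup\{a\}$, and mark the labels in $W_a$.
> 3. Replace $I_a^+$ by its lower half if $a$ answered yes, and by its upper half otherwise. Replace $I_b^-$ by its upper half if $b$ is marked, and by its lower half otherwise.

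**Proposition 9.** *At every moment of Algorithm 4, the patterns consistent with the answers so far form the set $\Omega_B$ of the current box. There are at most $r\lfloor n/(\Lambda+1)\rfloor$ negative answers. At most $r\Lambda n$ arcs are open in the final box.*

*Proof.* See Appendix C.1. ∎

The first $J_1=1+r\lfloor n/(\Lambda+1)\rfloor$ levels of the tree follow Algorithm 4. A child records the answers up to and including the next negative one, or up to the end of the procedure. Thus a whole run of positive answers costs a single level.

### 4.3 Pinning the labels

Let $B_1$ be the final box of Algorithm 4. Give each label one *ticket*, and one more for each arc at that label that is open in $B_1$. The number $M$ of tickets satisfies
$$
M\le M_*:=n+2\min\{m,\ r\Lambda n\}.
$$
At the very start of the algorithm we draw one uniform ordering of all $n+2m$ possible tickets, and call it the *seed*. It induces a uniform ordering of the $M$ actual tickets, and it stays fixed for the whole run.

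The tree has $M_*$ further levels. At the $i$-th of them, for $i\le M$, a child records the cell of the owner of the $i$-th ticket. The interval $(l_a,u_a)$ of that owner is replaced by this cell.

In both parts of the tree, levels that are not needed are filled by nodes with a single child and the identity kernel. At every other internal node, with box $B$, we take $K_v=H_B^t$. The root is always of this second kind. The depth is $J=J_1+M_*$, and $t=O(n\log^2n)$ is given by Theorem 1 with $\varepsilon=1/(16J)$.

**Proposition 10.** *For each seed, let $T_0$ be the largest expected time of a pass over all initial states. Averaging over the seed,*
$$
\mathbb E\,T_0=O\big(J_1n^2\log^2n+M_*\,n\log^4n\big).
$$

*Proof.* See Appendix C.3. ∎

Up to logarithms, the two terms are at most $n^2+n^3/\Lambda$ and $n^2\Lambda$. They balance at $\Lambda=\sqrt n$.

## Appendix A. Proofs of Section 2

### A.1 Proof of Proposition 2

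By homogeneity assume $\pi_B(f)=1$. Regard $f$ as a function on $\mathcal O=\mathcal O_B$, equal to $1$ at non-generic points. Let $\nu$ be the uniform density on $\mathcal O$, and let $\mu=f\nu$.

*The triangular map.* Let $\mathcal O_a$ be the projection of $\mathcal O$ on the first $a$ coordinates. Let $\mu_a$ and $\nu_a$ be the corresponding marginal densities, with $\mu_0=\nu_0=1$. Both are positive on the open convex set $\mathcal O_a$. The density $\nu_a$ is log-concave, hence continuous there.

Suppose that $(T_1,\dots,T_{a-1})$ has been defined and maps $\mathcal O_{a-1}$ into itself. Let $w\in\mathcal O_{a-1}$ have image $w'$. Define $T_a(w,\cdot)$ as the increasing bijection between the intervals $\{h:(w,h)\in\mathcal O_a\}$ and $\{h:(w',h)\in\mathcal O_a\}$ that carries the density $\mu_a(w,\cdot)/\mu_{a-1}(w)$ to the density $\nu_a(w',\cdot)/\nu_{a-1}(w')$.

This map is an absolutely continuous distribution function followed by a $C^1$ quantile function. It is therefore locally absolutely continuous, with derivative almost everywhere equal to
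$$
\phi_a(w,h)=\frac{\mu_a(w,h)}{\mu_{a-1}(w)}\cdot\frac{\nu_{a-1}(w')}{\nu_a(w',T_a(w,h))}>0 .
$$
We view $T_a$ and $\phi_a$ as functions of $x\in\mathcal O$ that depend only on $x_1,\dots,x_a$. By construction $T=(T_1,\dots,T_n)$ maps $\mathcal O$ into $\mathcal O$. The product of the $\phi_a$ telescopes, and $\nu$ is constant, so
$$
\prod_{a=1}^n\phi_a(x)=\frac{\mu(x)}{\nu(T(x))}=f(x). \tag{5}
$$

*Monotonicity along a track.* Fix a track and put $g(h)=T_{a(h)}(x(h))$. Between two transfers only the active coordinate changes. There $g$ is increasing, with derivative $\phi_{a(h)}(x(h))$ almost everywhere.

Consider a transfer from $a$ to $b$, so that $a<b$. Let $h$ lie in the segment just before it, and $h'$ in the segment just after it. The points $x(h)$ and $x(h')$ agree in their first $a-1$ coordinates, and $x_a(h)<x_a(h')$. Since $(a,b)$ is an arc and $T(x(h'))\in\mathcal O$,
$$
g(h)=T_a(x(h))<T_a(x(h'))<T_b(x(h'))=g(h').
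$$
So $g$ increases along the whole track.

The first active label has lower wall $L$, and the last has upper wall $U$. As $T$ takes values in $B$, this gives $L<g<U$. Hence $\int_L^U\phi_{a(h)}(x(h))\,dh\le U-L$. Write $\phi(x,a)=\phi_a(x)$. Given the track, $h$ is uniform under $\hat\pi$, so
$$
\mathbb E_{\hat\pi}[\phi\mid\ell]\le1. \tag{6}
$$

*Conclusion.* By (6), each $\phi_a$ is integrable. Also $\log\phi_a\le\phi_a$, and by (5) $\log\phi_a\ge\log f-\sum_{c\ne a}\phi_c$. So $\log\phi_a$ is integrable, and (5) gives $\operatorname{Ent}f=n\,\mathbb E_{\hat\pi}[f\log\phi]$.

Let $\bar f=\mathbb E_{\hat\pi}[f\mid\ell]$. Using $\log u\le u-1$ and then (6),
$$
\mathbb E_{\hat\pi}\Big[f\log\frac{\phi\bar f}{f}\Big]\le\mathbb E_{\hat\pi}[\phi\bar f-f]\le0 .
$$
This says that
$$
\frac1n\operatorname{Ent}f\le\mathbb E_{\hat\pi}\Big[f\log\frac f{\bar f}\Big]=\operatorname{Ent}f-\operatorname{Ent}\bar f .
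$$
The type is a function of the track. By (4) and Jensen's inequality, $\operatorname{Ent}(H_Bf)\le\operatorname{Ent}\bar f$, which completes the proof. ∎

### A.2 Proof of Theorem 1

Write $H=H_B$. By Proposition 2 every positive invariant function is constant, so $H$ is irreducible. Relative entropy is non-negative, so $\mathbb E[Hf\log f]\le\mathbb E[Hf\log Hf]$. Therefore
$$
\mathcal E(f,\log f)\ge\operatorname{Ent}f-\operatorname{Ent}(Hf)\ge\tfrac1n\operatorname{Ent}f .
$$
The non-zero entries of $H$ are at least $1/(n^2N)$. Every pattern has volume at least $1/n!$, so $\pi_*\ge1/(n!\,N^n)$. Theorem 3 thus applies with $A'=O(n\log n)$ and $\log\log(e/\pi_*)=O(\log n)$.

Let $\psi_i$ be an orthonormal basis of mean-zero eigenfunctions of $H$. Their eigenvalues $\lambda_i$ lie in $[0,1]$, by (4). For $t\ge2u$, the Cauchy–Schwarz inequality gives
$$
\left|\frac{H^t(s,s')}{\pi_B(s')}-1\right|
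=\Big|\sum_i\lambda_i^t\psi_i(s)\psi_i(s')\Big|
\le\max_{s''}\sum_ie^{-2u(1-\lambda_i)}\psi_i(s'')^2 .
$$
The last sum equals $\|e^{u(H-I)}(s'',\cdot)/\pi_B-1\|_2^2$. By Theorem 3(b), it is at most $\varepsilon$ for some $u=O(n\log n\log(n/\varepsilon))$. ∎

## Appendix B. Proofs of Section 3

### B.1 A Bernoulli factory for ratios

The following construction is a variant of the linear Bernoulli factory of Huber (2016).

**Lemma 11.** *Suppose we can toss coins with unknown success probabilities $p$ and $q>0$, where $p\le(1+\eta/2)q$. Then we can produce a coin with success probability $(1-2\eta)p/q$, using at most $22/(\eta^2q)$ tosses in expectation.*

*Proof.* For $i\ge0$ put
$$
\gamma_i=1-\eta(1+2^{-i}),\qquad c_i=2^{i+2}/\eta,\qquad \rho_i=\gamma_ip/q\le1-\eta/2 .
$$
We keep a level $i$, initially $0$, and a counter $c$, initially $1$. In one trial we pick one of the two coins uniformly and toss it.

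- If the $p$-coin succeeds, we decrease $c$ by one with probability $\gamma_i$.
- If the $q$-coin succeeds, we increase $c$ by one.

When $c=0$ we output success. When $c=c_i$ we move to level $i+1$ with probability $(\gamma_i/\gamma_{i+1})^{c_i}$, and otherwise output failure.

At level $i$ the counter has drift $(q-\gamma_ip)/2\ge\eta q/4$ per trial. The level therefore lasts at most $4c_i/(\eta q)$ trials in expectation. The probability of then moving up is at most $(1-\eta2^{-i-1})^{c_i}\le e^{-2}$. The expected total number of trials is at most
$$
\frac{16}{\eta^2q}\sum_{i\ge0}(2e^{-2})^i\le\frac{22}{\eta^2q}.
$$

Consider the quantity $\rho_i^c$, replaced by $1$ or $0$ at termination according to the output. It lies in $[0,1]$. A trial preserves its mean, because
$$
\gamma_ip\,(\rho_i^{c-1}-\rho_i^c)+q\,(\rho_i^{c+1}-\rho_i^c)=0 .
$$
So does a change of level, because $(\gamma_i/\gamma_{i+1})^{c_i}\rho_{i+1}^{c_i}=\rho_i^{c_i}$. It is thus a bounded martingale, and the probability of success is its initial value $\rho_0=(1-2\eta)p/q$. ∎

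The auxiliary coins at level $i$ have rational parameters with $O(i+\log(1/\eta))$ bits, and the change of level needs $c_i$ of them. Their expected cost exceeds the bound of the lemma by at most a factor polynomial in $\log(1/\eta)$.

### B.2 Proof of Theorem 6

*Invariance.* For a fixed depth, the sets $\Omega_v$ partition $\Omega$. The corresponding step of a pass acts on each of them by a kernel preserving $\pi_v$, so it preserves $\pi$. Hence $\Pi Q=Q\Pi=\Pi$.

*The coin.* Fix $z$ and $y$, and let $v_0,\dots,v_J$ be the nodes containing $y$. For $0\le j<J$ put
$$
p_j(s)=K_{v_j}(s,\Omega_{v_{j+1}}),\qquad q_j=\pi_{v_j}(\Omega_{v_{j+1}}).
$$
Assumption 4 says that $|p_j(s)/q_j-1|\le\eta/2$. Let $Z_0=z$, and draw $Z_{j+1}$ from $K_{v_j}(Z_j,\cdot)$ conditioned on $\Omega_{v_{j+1}}$. This is done by rejection, with at most $2/q_j$ draws in expectation.

Summing over the intermediate states of a pass gives
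$$
Q(z,y)=\pi_{v_J}(y)\,\mathbb E\prod_{j<J}p_j(Z_j),\qquad\text{while}\qquad \pi(y)=\pi_{v_J}(y)\prod_{j<J}q_j .
$$
Therefore
$$
\kappa\,\frac{Q(z,y)}{\pi(y)}=\mathbb E\prod_{j<J}\frac{(1-2\eta)\,p_j(Z_j)}{q_j}. \tag{7}
$$
A coin with probability $p_j(Z_j)$ is obtained from one draw from $K_{v_j}(Z_j,\cdot)$. A coin with probability $q_j$ is obtained from one draw from $\pi_{v_j}$. Given the $Z_j$, we apply Lemma 11 independently for each $j$, and declare success if all $J$ outputs are successes. By (7) this has probability $\kappa Q(z,y)/\pi(y)$.

In particular $\kappa Q\le\Pi$ entrywise, so (1) defines a Markov kernel $S$.

*The second branch.* One attempt in step 2 of Algorithm 3 stops at $y$ with probability
$$
\pi(y)-\kappa Q(z,y)=(1-\kappa)S(z,y).
$$
The loop therefore draws from $S(z,\cdot)$, after $1/(1-\kappa)\le5$ attempts on average.

For $y\sim\pi$ we have
$$
\mathbb E\,\frac1{q_j}=\sum_{v\text{ at depth }j}\pi(\Omega_v)\cdot\#\{\text{children of }v\}\le\Delta .
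$$
So an attempt uses $O(J^3\Delta)$ of the operations in Assumption 5 in expectation. A draw from $S(z,\cdot)$ thus takes expected time $(2J\Delta T_1)^{O(1)}$, uniformly in $z$.

*Exactness.* By (1), $\Pi S=S\Pi=\Pi$ and $Q-\Pi=-\theta(S-\Pi)$. For odd $k$,
$$
Q^k-\Pi=(Q-\Pi)^k=-\theta^k(S-\Pi)^k=-\theta^k(S^k-\Pi).
$$
This is (2), and it says that the output has law $\pi$.

*Running time.* To choose the branch, first toss $k$ fair bits, and take the first branch unless they are all zero. If they are all zero, compute the rational number $(2\theta)^k/(1+\theta^k)\le1$, and take the second branch with this probability. The first branch costs $O(kT_0)$ in expectation. All remaining work is done with probability at most $2^{-k}$, and has expected cost $(2kJ\Delta T_1)^{O(1)}$. ∎

### B.3 Proof of Lemma 7

We follow Göbel et al. (2024). Let $\beta=2^{-\lceil C''n\log n\rceil}$, where $C''$ is a large constant. Let $s$ be the given pattern, and let $\mu=H_B^t(s,\cdot)$ with $t=O(n^2\log^2n)$. By Theorem 1 we may assume $\mu\le(1+\beta)\pi_B$. Then
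$$
\mu'=\beta^{-1}\big(\pi_B-(1-\beta)\mu\big)
$$
is a probability measure.

With probability $1-\beta$ we run the chain for $t$ steps, each of which costs $O(n)$ by Appendix C.2. With probability $\beta$ we list $\Omega_B$, compute $\mu'$ in rational arithmetic, and draw from it. The output has law $\pi_B$.

We have $|\Omega_B|\le n!\,N^n$, and all numbers involved have polynomially many bits. The second case therefore takes expected time $2^{O(n\log n)}$, where the constant in the exponent does not depend on $C''$. For large $C''$ it contributes $O(1)$ to the expected time. ∎

## Appendix C. Proofs of Section 4

### C.1 Proof of Proposition 9

All midpoints used in the $r$ rounds are integers, so each answer is a function of the pattern. Each answer is recorded as a wall for the label $a$ that was asked. The only other changes are the bounds $x_b>h$ for $b\in W_a$, and these follow from $x_a>h$ and the arcs. This proves the first claim.

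A negative answer marks at least $\Lambda+1$ labels that were unmarked. Each round thus has at most $\lfloor n/(\Lambda+1)\rfloor$ negative answers.

By induction on the rounds,
$$
u_a\le\sup I_a^+\qquad\text{and}\qquad l_b\ge\inf I_b^- .
$$
All arcs are live at the start. Consider the round in which an arc $(a,b)$ ceases to be live, and let $h$ be the common midpoint. There are two cases.

- $I_a^+$ becomes the lower half and $I_b^-$ the upper half. Then $u_a\le h\le l_b$, and the arc is never open again.
- $I_a^+$ becomes the upper half and $I_b^-$ the lower half. Then $b$ was not marked in this round, so $b\in W_a$ and $a$ did not answer no. It did not answer yes either. Hence $a$ was not asked, and the arc was retained.

If an arc still has $I_a^+=I_b^-$ after round $r$, this interval is a single cell, and so $u_a-l_b\le1$.

Every arc that is open at the end has therefore been retained. At most $\Lambda n$ arcs are retained in each round. ∎

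### C.2 Two implementations of the splitting scheme

We store the adjacency matrix of the graph. We store the pattern as a balanced search tree with subtree sizes. Its $n$ entries, in order, carry a cell and a label, and each label points to its entry. Comparing two entries, locating a cell, counting its entries, inserting and deleting all take time $O(\log n)$.

Once the transfers of the track are known, steps 3 and 4 of Algorithm 1 delete one entry, insert one entry, and shift the labels along the transfers in between. We describe two ways to find the transfers in the upward direction. The downward direction is symmetric.

*By scanning.* Walk through the entries in order, and test each against the active label and its wall. The whole step takes expected time $O(n)$, for every pattern.

*By lists.* We use this in the second part of the tree, with adjacency lists of the arcs that are open in $B_1$. Later boxes are contained in $B_1$, so they have no other open arcs.

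When $a$ is active, the next transfer is to the lowest out-neighbour $b$ of $a$, provided that $x_b<u_a$. If there is no such $b$, the track ends. If the arc $(a,b)$ is not open, then $u_a-1\le l_b<x_b<u_a$. It is therefore enough to examine the open arcs leaving $a$ and the entries in the cell $(u_a-1,u_a)$. If $a$ has been pinned, this cell is its whole interval, and we skip the list.

For a pattern without ties, an unpinned active label thus costs $O(\log n)$ times its number of tickets. A pinned active label costs $O(\log n)$. It also ends the track in that direction, because its cell contains no other entry. For an arbitrary pattern, the step takes time $O(n^2\log n)$.

### C.3 Proof of Proposition 10

*First part of the tree.* We use scanning. These levels cost $O(J_1tn)=O(J_1n^2\log^2n)$. Running Algorithm 4, building the lists and ordering the tickets costs $O(r(n+m))=O(n^2\log n)$ per pass.

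*The law of the state.* Fix the seed and the initial state. By Theorem 1, the law of the pattern after the root kernel is at most $2\pi$. Each later step of Algorithm 1, at a fixed depth, preserves $\pi$, as in Appendix B.2. So the law is at most $2\pi$ before every later step.

The current node is a function of the current pattern, the depth and the seed. The expected cost of a later step is therefore at most twice its expected cost when the pattern has law $\pi$. This bound does not involve the initial state. We may average it over the seed, with the pattern drawn from $\pi$ independently of the seed.

*Second part of the tree.* Consider a step at the $i$-th level of this part. Fix a pattern without ties and an active label. The pattern determines $B_1$ and the $M$ tickets, and we may assume $i\le M$. The pinned labels are the owners of the first $i-1$ tickets in the order of the seed. These tickets form a uniform subset of size $i-1$.

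Follow the upward part of the track in the box $B_1$. List the tickets of its active labels in order of appearance, and append the remaining tickets in a fixed order. This list does not depend on the seed.

Unpinned labels have the same walls as in $B_1$. The actual track therefore agrees with this one up to its first pinned label, and ends there. All tickets of the earlier labels precede, in the list, the first member of the uniform subset. The expected number of tickets that do so is
$$
\frac{M-i+1}{i}\le\frac{M_*}{i}.
$$
This bound also holds for $i=1$, when the subset is empty. The same argument applies to the downward part.

By Appendix C.2, the step has expected cost $O((M_*/i)\log n)$ on patterns without ties. By (3), patterns with ties add $O(\log n)$. Summing over the $t$ steps of each level gives
$$
O\Big(t\log n\sum_{i=1}^{M_*}\frac{M_*}{i}\Big)=O(M_*\,n\log^4n).
$$

*The leaf.* At a leaf every label is pinned. If the current pattern has no tie, it is the only pattern in the leaf, and we return it. Otherwise we use Lemma 7. By (3), this has expected cost $O(n\log^2n)$. ∎

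### C.4 Proof of Theorem 8

Label the graph by a topological sort, build its adjacency matrix, and draw the seed. This takes expected time $O(n^2\log n)$. Let $z$ be the pattern that puts label $a$ in the $a$-th cell.

Fix the seed, and consider the tree of Sections 4.2 and 4.3. Each node has at most $\max\{rn+1,N\}=N$ children. Assumption 4 holds by (4) and Theorem 1, and is trivial at the filling nodes. Assumption 5 holds with $T_1=n^{O(1)}$, by scanning and Lemma 7.

Since $J$, $\Delta$ and $T_1$ are polynomial in $n$, Theorem 6 applies with an odd $k=O(\log n)$ that does not depend on the seed. Algorithm 3 then returns a pattern with law exactly $\pi$, in expected time $O(T_0\log n)$. We output the order of its coordinates. This is a uniform linear extension for every seed, and hence also unconditionally.

By Proposition 10, the total expected time is
$$
O\big(J_1n^2\log^3n+M_*\,n\log^5n\big).
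$$
For $\Lambda=\lceil\sqrt n\rceil$ we have $J_1=O(\sqrt n\log n)$ and $M_*=O(n^{3/2}\log n)$, which gives $O(n^{5/2}\log^6n)$. For $\Lambda=n$ we have $J_1=1$ and $M_*\le n+2m$, which gives $O(n(n+m)\log^5n)$. We use whichever value of $\Lambda$ gives the smaller bound. ∎
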